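\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\w}{wt}
\newcommand{\swh}{\overline{H}}

\title{\bf A short proof of the divisibility theorem\\ for compound graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tong showed that the number of perfect matchings of a sign-weighted compound graph is a multiple of that of its base graph. We give a short, self-contained proof. The necessary signs are chosen one edge at a time, and block elimination in the Kasteleyn matrix then splits off the matrix of the base graph. The argument works over any commutative ring and expresses the quotient as a determinant. It also applies directly to rectangles, giving the divisibility property in Problem 21 of Propp's \emph{Enumeration of Matchings}.
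\end{abstract}

\section{Introduction}

Counts of domino tilings, that is, of perfect matchings of grid graphs, often divide one another. Write $\#G$ for the number of perfect matchings (``matchings'' for short) of a graph $G$, and $R(m,n)$ for the $m\times n$ grid graph. Problem 21 of Propp's list \cite{propp} concerns the fact that
$$\#R(a,b)\mid \#R(A,B)\qquad\text{whenever } a+1\mid A+1 \text{ and } b+1\mid B+1.$$
This can be extracted from Kasteleyn's product formula \cite{kasteleyn61}, but that route is special to rectangles. Tong \cite{tong} found a general theorem behind it. If copies of a plane bipartite graph $G$ are joined to form a \emph{compound graph}, and the added edges are suitably signed, then $\#G$ divides the weighted number of matchings of the result.

Tong's proof, the only one we know of, has three stages. He constructs the signs by comparing the faces of the compound graph with those of an auxiliary reduced graph. He then proves a ``zero-sum lemma'' for a family of related compound graphs, using a dimension count. An induction on the number of leaves gives the theorem. To reach rectangles, he writes $\#R(A,B)$ as a double sum over compound graphs and controls their signs by another induction.

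Here we prove the full theorem from two short lemmas. Lemma~\ref{lem:extend} chooses the signs greedily, with no reduced graph and no analysis of faces. This also avoids a gap in the original construction (Remark~\ref{rem:gap}). Lemma~\ref{lem:block} factors a single determinant, and replaces both the zero-sum lemma and the induction on leaves. It applies to the matrix of a rectangle as it stands, so the double sum is not needed either.

The ingredients have precedents. The alternating sums of columns in Lemma~\ref{lem:block} are the vectors used in Tong's dimension count. Tong also remarks, without details, that his proof can be recast using column operations, and Section~\ref{sec:div} may be close to what he had in mind. Lemma~\ref{lem:extend} is the bipartite form of a proposition of Giuliani, Jauslin and Lieb \cite[Proposition 2.3]{gjl}. We prove it from scratch, combining Kasteleyn's parity count \cite{kasteleyn67} with the idea behind Zaslavsky's characterization of signed graphs by theta subgraphs \cite{zaslavsky}. For graphs with a global symmetry, factorizations of the number of matchings were obtained by Ciucu \cite{ciucu} and, through determinants, by Kuperberg \cite{kuperberg}. Lang and Shkolnikov \cite{ls} use tilings by reflected copies of a region, like the one in Section~\ref{sec:rect}, to embed one sandpile group in another.

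\section{Definition of Compound Graphs}

Graphs are finite and simple, and a \emph{plane} graph comes with a fixed drawing. The vertices of a bipartite graph are colored black and white, and the graph is \emph{balanced} if the two colors are equally numerous. Each edge $e$ has a weight $\w(e)$ in a fixed commutative ring with identity, and divisibility is meant in that ring. (Tong takes an integral domain.) For a weighted graph $\Gamma$ we set
$$\#\Gamma=\sum_M\prod_{e\in M}\w(e),$$
where $M$ runs over the matchings of $\Gamma$.

We recall the construction in \cite{tong}. Fix a weighted, balanced, plane bipartite graph $G$, the \emph{base graph}. Fix also a planar bipartite graph on the vertices $1,\dots,k$, the \emph{supergraph}, and record its two color classes by numbers $\sigma_i=\pm1$, with $\sigma_1=1$. A \emph{compound graph} $H$ is a plane graph made of the following parts.

\begin{itemize}
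\item Disjoint copies $G_1,\dots,G_k$ of $G$, with the colors and weights of $G$. The copies in one color class of the supergraph are drawn like $G$, and the others like its mirror image. Their vertices and edges are the \emph{base vertices} and \emph{base edges}. Copies of the same vertex or edge of $G$ are called \emph{equivalent}.

\item Some number $p$ of black vertices of degree two, the \emph{stems}. The neighbors of a stem are equivalent white vertices of $G_i$ and $G_j$, where $ij$ is an edge of the supergraph. The two edges at a stem have equal weights.

\item The same number $p$ of white vertices of degree one, the \emph{leaves}. Each is joined to a black base vertex by an edge of arbitrary weight.
\end{itemize}

Thus $H$ is balanced. The copies are drawn outside one another, and the leaves outside all the copies. A stem has neighbors in two different copies, so it cannot lie inside a cycle of any one copy. Consequently,
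\begin{equation}\label{eq:outside}
\text{a cycle of $G_i$ encloses equally many vertices in $H$ as its original does in $G$.}
\end{equation}
Apart from planarity, this is all we use about the drawing.

\section{Kasteleyn's Theorem and the Choice of Signs}

Let $\Gamma$ be a plane bipartite graph, some or all of whose edges carry signs $s(e)=\pm1$. For a simple cycle $C$, let $|C|$ be its length and $\iota(C)$ the number of vertices of $\Gamma$ strictly inside it. If all edges of $C$ are signed, call $C$ \emph{good} when
$$(-1)^{|C|/2+\iota(C)-1}\prod_{e\in C}s(e)=1.$$
As in \cite{tong}, a \emph{sign function} is a signing of all the edges under which each cycle with $\iota(C)$ even is good. Its \emph{Kasteleyn matrix} has a row for each black vertex $u$ and a column for each white vertex $v$. The entry is $s(uv)\w(uv)$ if $uv$ is an edge, and $0$ otherwise.

\begin{theorem}[Kasteleyn \cite{kasteleyn67}, Percus \cite{percus}]\label{thm:kp}
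If $\Gamma$ is balanced and $K$ is the Kasteleyn matrix of a sign function on $\Gamma$, then $\det K=\pm\#\Gamma$.
\end{theorem}

\begin{proof}
We include the standard argument. The terms of $\det K$ correspond to matchings, and any two matchings are related by switching along disjoint alternating cycles. Such a cycle $C$ has $\iota(C)$ even, because the vertices inside it are matched to one another. Switching along $C$ therefore multiplies both the sign of the permutation and the product of the edge signs by $(-1)^{|C|/2-1}$. So all matchings are counted with the same sign.
\end{proof}

\begin{lemma}[Extension lemma]\label{lem:extend}
Suppose that some edges of $\Gamma$ are signed and that every cycle of signed edges is good. Then the remaining edges can be signed so that every cycle is good.
\end{lemma}

\begin{proof}
First consider a \emph{theta} of signed edges, meaning three internally disjoint paths with the same two ends. One of its three cycles, $C_3$, surrounds the remaining path, of length $m$ say, and this path cuts the interior of $C_3$ into the interiors of the other cycles $C_1$ and $C_2$. The three path lengths have the same parity, since $\Gamma$ is bipartite. Hence
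$$\iota(C_3)=\iota(C_1)+\iota(C_2)+m-1,\qquad
\tfrac12\bigl(|C_1|+|C_2|+|C_3|\bigr)\equiv m \pmod 2.$$
Each edge of the theta lies on two of the cycles, so the three expressions in the definition of goodness have product $(-1)^{m+(m-1)-3}=1$. Thus if two cycles of a theta are good, so is the third.

It suffices to sign one more edge $e=uv$ so that all signed cycles through $e$ are good. If no path of previously signed edges joins $u$ to $v$, either sign will do. Otherwise take such a path $P$, and choose $s(e)$ to make the cycle $P+e$ good.

Let $Q$ be any other such path. Follow $Q$ from the vertex where it first departs from $P$ until it next meets $P$, and reroute $P$ along this detour to obtain a path $P'$. The cycle $P+e$ and the detour form a theta, whose cycles are $P+e$, $P'+e$, and a cycle of previously signed edges. So $P'+e$ is good. Since $P'$ shares a longer initial segment with $Q$ than $P$ does, repeating this step shows that $Q+e$ is good.
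\end{proof}

For a compound graph $H$, let $S(H)$ be the set of sign functions that give equal signs to equivalent edges.

\begin{corollary}\label{cor:exists}
For every compound graph $H$, the set $S(H)$ is nonempty.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:extend} to $G$, starting with no signs, and copy the result to each $G_i$. A cycle of base edges lies in one copy, so it is good in $H$ by \eqref{eq:outside}. Now apply Lemma~\ref{lem:extend} to $H$.
\end{proof}

Given any $s\in S(H)$, the \emph{sign-weighted compound graph} $\swh$ is obtained from $H$ by replacing $\w(e)$ with $s(e)\w(e)$ on each edge at a stem or leaf.

\begin{remark}\label{rem:gap}
The proof of \cite[Lemma 3.4]{tong} obtains Corollary~\ref{cor:exists} from a description of $S(H)$, according to which each $s\in S(H)$ restricts to a sign function on the \emph{reduced graph}, where every $G_i$ is shrunk to a point. We do not use that description, and it can fail. Take $G$ and the supergraph to be $4$-cycles, and let $u,v$ be the white vertices of $G$. Join the pairs $u_1u_2$, $u_2u_3$, $v_3v_4$, $v_4v_1$ by stems, where subscripts indicate copies. Draw $G_2$, $G_4$ and four leaves on the outside of the resulting ring. The central face is bounded by a $12$-cycle, whose sign product must be $-1$. As $G_1$ and $G_3$ have the same orientation, this cycle uses one copy of each edge of $G$, and those four edges also have product $-1$. So the eight stem edges have product $+1$, whereas a sign function on the reduced graph would give them product $-1$.
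\end{remark}

\section{The Divisibility Theorem}\label{sec:div}

The theorem comes from the following fact about determinants. Blank blocks are zero.

\begin{lemma}[Block lemma]\label{lem:block}
Over a commutative ring, let
\begin{equation}\label{eq:block}
K=\begin{pmatrix}
L&&&Y_1\\
&\ddots&&\vdots\\
&&L&Y_k\\
X_1&\cdots&X_k&Z
\end{pmatrix},
\end{equation}
with $L$ and $Z$ square. Suppose that $\sum_i\sigma_iX_i=0$ for scalars $\sigma_i$ with $\sigma_1=1$. Then $\det K=\det L\cdot\det D$, where
$$D=\begin{pmatrix}
L&&&Y_2-\sigma_2Y_1\\
&\ddots&&\vdots\\
&&L&Y_k-\sigma_kY_1\\
X_2&\cdots&X_k&Z
\end{pmatrix}.$$
\end{lemma}

\begin{proof}
For $i=2,\dots,k$, add $\sigma_i$ times the $i$th block column to the first. The first block column now consists of $L,\sigma_2L,\dots,\sigma_kL,0$. Next, for $i=2,\dots,k$, subtract $\sigma_i$ times the first block row from the $i$th. The determinant is unchanged, and the matrix has become
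$\left(\begin{smallmatrix}L&*\\0&D\end{smallmatrix}\right)$.
\end{proof}

\begin{theorem}[Tong's Divisibility Theorem]\label{thm:main}
Let $H$ be a compound graph with base graph $G$, and let $\swh$ be its sign-weighting by any $s\in S(H)$. Then
$$\#G\mid\#\swh.$$
\end{theorem}

\begin{proof}
By \eqref{eq:outside}, $s$ induces a sign function on $G$. Let $L$ be its Kasteleyn matrix, and let $K$ be the Kasteleyn matrix of $s$ on $\swh$. List the base vertices copy by copy, in the same order within each copy, and put the stems and leaves last. Then $K$ has the form \eqref{eq:block}.

The entry of $K$ for an edge $e$ at a stem is $s(e)^2\w(e)=\w(e)$. The row of a stem therefore consists of zeros and two equal entries, placed at equivalent vertices of copies with opposite values of $\sigma$. Hence $\sum_i\sigma_iX_i=0$. Theorem~\ref{thm:kp} and Lemma~\ref{lem:block} now give
\[
\#\swh=\pm\det K=\pm\#G\cdot\det D.\qedhere
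\]
\end{proof}

Although we have no need of the zero-sum lemma, it can be read off from this formula. Suppose the compound graphs $H_1,\dots,H_k$ differ only in the position of one leaf, which in $H_j$ is attached to the copy in $G_j$ of a fixed black vertex of $G$. Sign them as in Corollary~\ref{cor:exists}, starting from the same signs on $G$. Their matrices $D$ differ only in the column $c_j$ belonging to that leaf, and $c_1=-\sum_{j\ge2}\sigma_jc_j$. By linearity of the determinant, $\sum_j\pm\#\swh_j=0$ for suitable signs.

\section{Application to Rectangles}\label{sec:rect}

Lemma~\ref{lem:block} places no condition on the blocks $Y_i$ and $Z$, so we can apply it to a whole rectangle at once. In this section all weights are $1$.

\begin{theorem}[Divisibility Property]
Let $a,b,A,B$ be positive integers with $a+1\mid A+1$ and $b+1\mid B+1$. Then
$$\#R(a,b)\mid\#R(A,B).$$
\end{theorem}

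\begin{proof}
If $AB$ is odd, then $\#R(A,B)=0$ and we are done. Otherwise $ab$ is even too, since odd $a$ and $b$ would force odd $A$ and $B$. So we may assume that both rectangles are balanced.

Take the vertices of $R(A,B)$ to be the integer points $(x,y)$ with $1\le x\le A$ and $1\le y\le B$, colored by the parity of $x+y$. Following Kasteleyn, give horizontal edges the sign $1$, and vertical edges in column $x$ the sign $(-1)^x$. Each unit square has sign product $-1$, so a cycle $C$ enclosing area $f$ has sign product $(-1)^f$. Pick's formula for the area of a lattice polygon gives $f=\iota(C)+|C|/2-1$, so every cycle is good. The same holds in $R(a,b)$.

Call the lines $x\equiv0\pmod{a+1}$ and $y\equiv0\pmod{b+1}$ \emph{mirrors}. Deleting the vertices on mirrors leaves an array of $a\times b$ rectangles $G_{ij}$, where $G_{00}=R(a,b)$. Identify each with $G_{00}$ by folding along the mirrors, and put $\sigma_{ij}=(-1)^{i+j}$. Reflection in a mirror preserves the parities of $x$ and $y$, and hence all colors and signs. So with the mirror vertices listed last, the Kasteleyn matrix of $R(A,B)$ has the form \eqref{eq:block}, where $L$ is the Kasteleyn matrix of $R(a,b)$.

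A vertex on two mirrors has no neighbor in any $G_{ij}$. A vertex on just one mirror has exactly two such neighbors. They are reflections of each other, are joined to it by edges of the same sign, and lie in copies with opposite values of $\sigma$. Thus $\sum\sigma_{ij}X_{ij}=0$, and the result follows from Lemma~\ref{lem:block} and Theorem~\ref{thm:kp}.
\end{proof}

\end{document}
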